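\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\setlist[enumerate]{wide,label={\rm(\roman*)}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cLm}{\mathscr{L}_{-}}
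\newcommand{\La}{\varLambda}
\newcommand{\Lp}{\varLambda^{\parallel}}
\newcommand{\Tp}{\mathcal{T}^{\parallel}}
\newcommand{\Cp}{\mathcal{C}^{\parallel}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[Hida families through irregular CM points]{Hida families through irregular CM points of the Hilbert eigenvariety and trivial zeros of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

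\begin{document}

\begin{abstract}
Betina and Dimitrov described the eigencurve at a weight one theta series over $\Q$ which is irregular at $p$. We extend their theorem to totally real fields $F$ and to any number $r$ of irregular primes, assuming the algebraic independence of $p$-adic logarithms, of which a proof was recently announced. For example, suppose that $p$ splits completely in the CM field and that the relevant anti-cyclotomic character is not quadratic. Then exactly $4^r$ Hida families of parallel weight pass through the point. Each is \'etale over the weight space and has a congruence ideal vanishing to order exactly $r$. If $F\neq\Q$ and $r\geqslant1$, the full eigenvariety has exactly $2^r+1$ branches there. We deduce the exact order of the trivial zero of the anti-cyclotomic Katz $p$-adic $L$-function. We also show, unconditionally, that the anti-cyclotomic $\mathscr L$-invariant of a quadratic character can vanish, so that the expected order is wrong in general.
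\end{abstract}

\maketitle

\section*{Introduction}

Trivial zeros of adjoint $p$-adic $L$-functions show up on eigenvarieties as points where several Hida families cross. The basic example is due to Betina and Dimitrov \cite{BD}. They prove that a weight one cuspidal theta series of an imaginary quadratic field, whose Hecke polynomial at $p$ has a double root, lies on three or four branches of the eigencurve. If two anti-cyclotomic $\mathscr L$-invariants and their sum are non-zero, there are four branches, all \'etale over the weight space. The congruence ideal of a CM branch and the anti-cyclotomic Katz $p$-adic $L$-function then have a simple zero. Betina, Maksoud and Pozzi \cite{BMP} found the same local ring at the other irregular cuspidal weight one points over $\Q$, provided that certain regulators are non-zero. These non-vanishing conditions follow from the weak $p$-adic Schanuel Conjecture:
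\begin{itemize}
\item[(S)] \emph{$p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ are algebraically independent.}
\end{itemize}
A proof of (S) has recently been announced by OpenAI (see \cite[\S3]{Sh}). We have not examined that proof, and we list (S) as a hypothesis wherever it is used.

Granting (S), the picture over $\Q$ is complete. Over a general totally real field, the geometry has been studied at $p$-regular cusp forms \cite{BDF} and at Eisenstein series with one irregular prime \cite{BDS}. The leading term formula proposed in \cite{BD} was proved under mild conditions in \cite{BS,CH}. Betina and Hsieh \cite{BH} obtained an anti-cyclotomic version for CM fields, which determines the order of vanishing provided that an $r\times r$ regulator is non-zero. The purpose of this paper is to count the families and compute their congruence ideals when there are arbitrarily many irregular primes.

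Let $p$ be an odd prime, put $E=\Qb_p$, and fix embeddings $\Qb\subset\mathbb C$ and $\iota_p:\Qb\hookrightarrow E$. Let $\tau$ be complex conjugation. For a number field $L$ we write $\Gamma_L$ for its absolute Galois group and $\widetilde L$ for its Galois closure over $\Q$. Let $F$ be totally real of degree $d$, and put $d_v=[F_v:\Q_p]$ for $v\mid p$. Let $f$ be a $p$-stabilization of a cuspidal Hilbert newform of parallel weight one and level prime to $p$, with Artin representation $\rho$. Denote the eigenvalues of $\rho(\Frob_v)$ by $\alpha_v,\beta_v$, where $U_vf=\alpha_vf$. Let $\cP$ be the set of \emph{irregular} primes, those with $\alpha_v=\beta_v$, and put
\[r=\#\cP,\qquad \Pi(z)=\prod_{v\in\cP}\big(1+(2d_v+1)z\big),\qquad \mu=\Pi(1)=\prod_{v\in\cP}(2d_v+2).\]
Let $\cT$ be the completed local ring at $f$ of the cuspidal Hilbert eigenvariety. It is finite over the completed local ring $\La$ of the weight space, which has dimension $d+1$. Let $\Tp$ and $\Lp=E[[X]]$ be the corresponding rings for the eigencurve of parallel weight. By a \emph{family} we mean an irreducible component of $\Spec\Tp$. The congruence ideal of a $\Lp$-algebra homomorphism $\pi:\Tp\to\Lp$ is $\pi(\Ann(\ker\pi))$.

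By the \emph{CM case} we mean the following situation. We are given a CM quadratic extension $K/F$ in which every $v\mid p$ splits, and a set $\Sigma$ consisting of one prime $\gP$ above each $v$, that is, a $p$-ordinary CM type. We have $\rho=\Ind_K^F\psi$ and $\alpha_v=\psi(\overline\gP)$, and we put $\varphi=\psi/\psi^\tau\ne\mathbf 1$. Let $C^0_\psi\subset\Lp$ be the congruence ideal of the theta family attached to $(\psi,\Sigma)$. Let $L_p^-(\varphi,s)$ be the anti-cyclotomic Katz $p$-adic $L$-function, denoted $\mathcal L_\Sigma(s,-s,\varphi)$ in \cite{BH}. Our statements about this function use the formula of \cite{BH}, and so require the standing assumption made there:
\begin{itemize}
\item[(BH)] $p$ does not divide $6\,\mathrm{disc}(F)\,h_K/h_F$ or the order of $\varphi$, and $\varphi$ is unramified at the primes ramified in $K/F$.
\end{itemize}
The $\Sigma$-Leopoldt condition and the invariant $\cLm(\varphi)$ are defined in \S\ref{ss:Linv}.

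\begin{theoremletter}\label{thmA}
Consider the CM case.
\begin{enumerate}
\item If the $\Sigma$-Leopoldt condition holds, then $C^0_\psi=(X^m)$ for some $m\geqslant r$, and $m=r$ if and only if $\cLm(\varphi)\neq0$.
\item Assume {\rm(S)} and that $\varphi$ is non-trivial on $\Gamma_{\widetilde K}$, which is automatic if $\varphi^2\ne\mathbf1$. Then $\cLm(\varphi)\ne0$ and $C^0_\psi=(X^r)$. Under {\rm(BH)} one has $\ord_{s=0}L_p^-(\varphi,s)=r$.
\item Let $F=\Q(\sqrt5)$ and $K=F\big(\sqrt{-(13+\sqrt5)/2}\big)$, and let $\varphi$ be the character of $K(\sqrt{41})/K$. If $(\frac5p)=-1$ and $(\frac{41}p)=1$, then $r=1$ and the $\Sigma$-Leopoldt condition holds, but $\cLm(\varphi)=0$. Hence $C^0_\psi\subset(X^2)$, and $\ord_{s=0}L_p^-(\varphi,s)\geqslant2$ for all but finitely many such $p$.
\end{enumerate}
\end{theoremletter}

Parts (i) and (iii) do not use (S). Part (iii) shows that the picture over $\Q$ cannot extend to all CM fields without some condition on $\varphi$.

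For an embedding $\sigma$ of $K$, extended to $\sigma\in\Gamma_\Q$, let $\varphi_\sigma$ be the character $g\mapsto\varphi(\sigma^{-1}g\sigma)$ of $\Gamma_{\widetilde K}$. Consider the condition:
\begin{itemize}
\item[(G)] $\varphi$ is non-trivial on $\Gamma_{\widetilde K}$, and $\varphi_\sigma^2\neq\varphi_{\sigma'}^2$ whenever $\sigma\neq\sigma'$ induce the same prime of $K$ above $\cP$.
\end{itemize}
Since $\tau$ is central in $\Gal(\widetilde K/\Q)$, a character $\varphi$ trivial on $\Gamma_{\widetilde K}$ satisfies $\varphi=\varphi^\tau=\varphi^{-1}$. So (G) holds if $\varphi^2\ne\mathbf 1$ and the irregular primes have degree one, and then $\mu=4^r$. It always holds for $F=\Q$. Here is our main result.

\begin{theoremletter}\label{thmB}
In the CM case assume {\rm(S)} and {\rm(G)}.
\begin{enumerate}
\item Exactly $\mu$ families contain $f$. They are \'etale over the weight space and have distinct tangent lines. The algebra $\cT$ is free of rank $\mu$ over $\La$.
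\item One has $X^r(\Lp)^\mu\subset\Tp\subset(\Lp)^\mu$. The graded ring $\gr\Tp$ is reduced, with Hilbert series $\Pi(z)/(1-z)$.
\item Every one of the $\mu$ families has congruence ideal $(X^r)$.
\item Exactly $2^r$ of the families have CM by $K$.
\end{enumerate}
\end{theoremletter}

For $r=1$, this says that $\Tp$ is the fiber product over $E$ of $2d_v+2$ copies of $\Lp$. For $F=\Q$ it is the generic case of \cite[Thm.~B]{BD}.

When $F\neq\Q$ the weight can also move in non-parallel directions. Part (ii) of the next theorem shows that the $4^r-2^r$ families without CM then lie on a single branch. We call $f$ \emph{exotic} if $\rho$ has projective image $A_4$, $S_4$ or $A_5$.

\begin{theoremletter}\label{thmC}
Assume {\rm(S)}.
\begin{enumerate}
\item For every $f$, the ring $\gr\cT$ has Hilbert series $\Pi(z)/(1-z)^{d+1}$. In particular the eigenvariety has multiplicity $\mu$ at $f$.
\item Suppose that $F\ne\Q$, that $r\geqslant1$, and that the irregular primes have degree one. In the CM case with $\varphi^2\neq\mathbf1$, the scheme $\Spec\cT$ has exactly $2^r+1$ irreducible components, of which $2^r$ have CM. If $f$ is exotic, then $\cT$ is a domain.
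\item If $r=d$ and $\rho_{|\Gamma_{\widetilde F}}$ is irreducible, then assertions {\rm(i)--(iii)} of Theorem~\ref{thmB} hold with $\mu=4^d$, whether or not $f$ has CM.
\end{enumerate}
\end{theoremletter}

We do not determine the number of families in general when (G) fails.

The proofs have two steps. First we show that $\cT$ is cut out of a Galois deformation ring by $2\times2$ minors, in the manner of Snowden's local rings \cite{Sn}. As in \cite{BD} and \cite{CG}, the modular input is that $U_v$ is not semi-simple on classical old forms. We exploit it through a determinant argument modeled on that of Dasgupta, Kakde and Ventullo \cite{DKV}, which is also used in \cite{BH}.

The second step is to analyze the tangent cone. It depends on two elements $A,B$ of the group algebra of a finite Galois group, whose coefficients are logarithms of units and $p$-units. As in \cite{CM}, (S) allows us to treat them as generic elements of that algebra. They are far from being generic matrices, as Theorem~\ref{thmA}(iii) shows. We specialize them to a pair for which the cone is a product over the primes above $p$ and can be computed by hand. For Theorem~\ref{thmC}(ii) we then determine which components of this product merge when the pair is deformed back.

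We end with a case that needs no transcendence. Let $F$ be real quadratic, and let $K_0,K_0'$ be imaginary quadratic fields such that $FK_0K_0'$ has degree $8$ and $p$ splits completely in it. Take $K=FK_0$ and let $\varphi$ be the character of $KK_0'/K$. We show unconditionally in \S\ref{ss:example} that $f$ lies on exactly $16$ families, each with congruence ideal $(X^2)$. Four have CM by $FK_0$, four have CM by $FK_0'$, and eight have no CM.

\tableofcontents

\section{Logarithms of units and \texorpdfstring{$\mathscr L$}{L}-invariants}

Let $W=\ad^0\rho$. For a line $\ell\subset E^2$ let $\gb(\ell)\subset W$ be the plane of matrices preserving $\ell$. Let $H\supset F$ be a finite Galois extension of $\Q$ such that $\Gamma_H$ acts trivially on $W$. Put $G=\Gal(H/\Q)$ and $G_F=\Gal(H/F)$, and let $D\subset G$ be the decomposition group of $\iota_p$. Let $e_D,e_\tau\in\Q[G]$ be the idempotents of $D$ and $\{1,\tau\}$.

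Let $\Xi=\coprod_{v\mid p}\Xi_v$ be the set of embeddings of $F$ in $\Qb$. Choose $g_v\in\Gamma_\Q$ such that $\iota_p\circ g_v$ induces $v$, and let $\I_v\subset\Gamma_v\subset\Gamma_F$ be the corresponding inertia and decomposition groups. For $\sigma\in\Xi_v$ choose $g_\sigma\in Dg_v$ extending $\sigma$. The space $\Hom(\Gamma_v,E)=\Hom(F_v^\times,E)$ has a basis consisting of $\ord_p$ and the $\log_\sigma=\log_p\circ\,\iota_p\circ\sigma$ for $\sigma\in\Xi_v$, where $\log_p(p)=0$.

A \emph{flag} is a collection $\ell=(\ell_v)_{v\mid p}$ of lines in $E^2$ such that, for $v\notin\cP$, $\ell_v$ is the $\beta_v$-eigenline of $\rho(\Frob_v)$. The flags form the variety $(\PP^1)^r$.

In the CM case we choose the $g_v$ to induce the primes in $\Sigma$, and we write $\rho$ in the standard basis $(\be_1,\be_2)$ of the induced representation. Thus $\rho_{|\Gamma_K}=\mathrm{diag}(\psi,\psi^\tau)$, and $\ell_v=E\be_1$ for $v\notin\cP$. We put $h=\mathrm{diag}(1,-1)$.

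\subsection{The cohomology of the adjoint representation}
Let $V$ be the space of functions $\xi:G\to W$ such that $\xi(gk^{-1})=k\xi(g)$ for $k\in G_F$, with $G$ acting by left translation. The values $\xi_\sigma=\xi(g_\sigma)$ identify $V$ with $W^\Xi$. The group $G$ permutes the factors, and $g\in\Gal(H/\widetilde F)$ acts on the factor $\sigma$ by $g_\sigma^{-1}gg_\sigma$. For $(A,B)\in E[G]^2$ put
\[\cH_A=\ker(e_\tau A:V\to V),\qquad \zeta_v(\xi)=\sum_{\sigma\in\Xi_v}(B\xi)_\sigma\quad(v\in\cP).\]

\begin{prop}\label{p:cft}
There are a pair $(A,B)$, which we call arithmetic, and an isomorphism $\rH^1(F,W)\to\cH_A$, $x\mapsto\xi$, with the following properties.
\begin{enumerate}
\item For $v\in\cP$ one has $x_{|\Gamma_v}=\sum_{\sigma\in\Xi_v}\xi_\sigma\log_\sigma+\zeta_v(\xi)\ord_p$.
\item Let $\ell$ be a flag and $v\mid p$. Then $x_{|\I_v}$ acts on $\ell_v$ by $\sum_{\sigma\in\Xi_v}t_\sigma\log_\sigma$ if and only if $\xi_\sigma$ acts on $\ell_v$ by $t_\sigma$ for all $\sigma\in\Xi_v$.
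\item Under {\rm(S)}, the coefficients of $A$ and $B$ are algebraically independent over $\Qb$.
\end{enumerate}
\end{prop}

\begin{proof}
One has $\rH^1(F,W)=\Hom(\Gamma_H,W)^{G_F}$. By Class Field Theory this is the space of continuous $G_F$-equivariant homomorphisms $(H\otimes\Q_p)^\times\to W$ which kill the $p$-units of $H$. Omitting $\iota_p$, an equivariant homomorphism can be written uniquely as
\[x(z)=\sum_{g\in G}\xi(g)\log_p(gz)+\sum_{g\in G}\zeta(g)\ord_p(gz),\qquad \xi\in V,\ \zeta\in V^D.\]
For $z\in U=\cO_H[1/p]^\times\otimes\Q$ put $L(z)=\sum_g\log_p(gz)g^{-1}$ and $O(z)=\sum_g\ord_p(gz)g^{-1}$. Both maps are $G$-equivariant, and $x(z)$ is the value of $L(z)\xi+O(z)\zeta$ at $1\in G$.

The $\Q[G]$-module $U$ is generated by a Minkowski unit $\varepsilon$ fixed by $\tau$, together with a $D$-invariant element $\varpi$ whose divisor is supported at the place $\iota_p$. Scale $\varpi$ so that $O(\varpi)=e_D$. Then $x$ kills $U$ if and only if
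\[L(\varepsilon)\xi=0\quad\text{and}\quad\zeta=-L(\varpi)\xi.\]
We may therefore take any pair such that $e_\tau A$ and $e_DB$ act on $V$ as $L(\varepsilon)$ and $-L(\varpi)$.

The component of $x$ at the place $\iota_p\circ g_v$ of $H$ is given by the terms with $g\in Dg_v=\coprod_{\sigma\in\Xi_v}g_\sigma D_v$, where $D_v$ is the image of $\Gamma_v$ in $G_F$. The functions $\log_p(gz)$ are linearly independent on local units and $D_v$ preserves $\ell_v$, which gives (ii). If $v\in\cP$, then $D_v$ acts trivially on $W$. The local component is then the composite of the norm to $F_v$ with $\sum\xi_\sigma\log_\sigma+d_v\zeta(g_v)\ord_p$. As $d_v(e_DB\xi)(g_v)=\zeta_v(\xi)$, we obtain (i).

The kernel of $\log_p$ on $U$ is $p^{\Q}$. In $U/p^\Q$ the distinct conjugates of $\varepsilon$ and of $\varpi$ satisfy only the two norm relations. Under (S), the pair $(L(\varepsilon),L(\varpi))$ is therefore a generic point of the product of the augmentation zero subspaces of $e_\tau E[G]$ and $e_DE[G]$. Since $V^G=0$, we may add to $A$ a generic element of $(1-e_\tau)E[G]\oplus E\sum_gg$, and similarly for $B$. This gives (iii).
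\end{proof}

All constructions below are defined over $\Qb$. Under (S), the arithmetic pair thus satisfies every Zariski open condition among them which holds for at least one pair.

\subsection{The cones attached to a pair}\label{ss:cones}
For a flag $\ell$ put
\[\cE_\ell=\{\xi\in\cH_A\mid \xi_\sigma\in\gb(\ell_v)\text{ for all }v\mid p,\ \sigma\in\Xi_v\}.\]
As $\rho$ is totally odd, $\dim V^{\tau}=d$. Hence $\dim\cH_A\geqslant2d$ and $\dim\cE_\ell\geqslant\dim\cH_A-d\geqslant d$. Let $\cU$ be the set of pairs such that $\dim\cE_\ell=d$ for all $\ell$. It is open because $(\PP^1)^r$ is proper.

The set $\cU$ contains every pair $(1,B)$. Indeed $\cH_1=\bigoplus_\sigma W_\sigma^-$, where $W_\sigma^-$ is the $(-1)$-eigenspace of $\tau_\sigma=g_\sigma^{-1}\tau g_\sigma$. The trace form is non-degenerate on the plane $W_\sigma^-$ and degenerate on the plane $\gb(\ell_v)$, so the two meet in a line.

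For $(A,B)\in\cU$ let $\cC$ be the scheme of $(\xi,(t_\sigma),(\nu_v))\in\cH_A\times E^\Xi\times E^\cP$ satisfying the following equations.
\begin{itemize}
\item For $v\notin\cP$ and $\sigma\in\Xi_v$, one has $(\xi_\sigma-t_\sigma)\ell_v=0$.
\item For $v\in\cP$, stack the matrices $\xi_\sigma-t_\sigma$ ($\sigma\in\Xi_v$) and $\zeta_v(\xi)-\nu_v$ into a $(2d_v+2)\times2$ matrix. Its $2\times2$ minors vanish.
\end{itemize}
Let $\Cp\subset\cC$ be the subscheme on which all the $t_\sigma$ are equal, and call their common value $t$. The spaces $\cE_\ell$ form a vector bundle $\cE$ over $(\PP^1)^r$. Let $\widetilde\cC\subset\cE$ be defined by the $r$ equations $\zeta_v(\xi)\in\gb(\ell_v)$. Taking eigenvalues on the lines $\ell_v$ gives a surjection $\widetilde\cC\to\cC$.

\begin{defn}
A pair in $\cU$ is good if $\Cp$ is, as a set, a union of $\mu$ distinct lines, none of which is contained in $\{t=0\}$.
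\end{defn}

\begin{lemma}\label{l:cm}
Let $(A,B)\in\cU$.
\begin{enumerate}
\item If $\dim\cC\leqslant d$, then $\cO(\cC)$ is Cohen--Macaulay, with Hilbert series $\Pi(z)/(1-z)^d$.
\item If the pair is good, then $\Cp$ is reduced and $\cO(\Cp)/(t)$ has Hilbert series $\Pi(z)$. The socle of the latter ring is its part of degree $r$.
\item Each of the following conditions is open on $\cU$: that $\dim\cC\leqslant d$; that $\cC$ is reduced of dimension $d$; that the pair is good.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate ring of the $n\times2$ matrices of rank at most one is Cohen--Macaulay with Hilbert series $(1+(n-1)z)/(1-z)^{n+1}$ (see \cite{BV}). Let $\mathbb D$ be the tensor product of these rings for $n=2d_v+2$, $v\in\cP$. Its Hilbert series has numerator $\Pi$. Its Cohen--Macaulay type is $\prod_{v\in\cP}(2d_v+1)$, the leading coefficient of $\Pi$.

The ring $\cO(\cC)$ is the quotient of a polynomial ring in $3d+r$ variables over $\mathbb D$ by $\sum_{v\in\cP}(4d_v+4)+\sum_{v\notin\cP}2d_v$ linear forms. The dimension of this polynomial ring exceeds the number of forms by $d$. So the forms are a regular sequence if $\dim\cC\leqslant d$, which proves (i).

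If $\Cp\cap\{t=0\}$ is a point, then $\dim\cC\leqslant d$ and the $t_\sigma$ form a regular sequence on $\cO(\cC)$. The quotient $\cO(\Cp)/(t)$ has Hilbert series $\Pi$. Its socle contains the part of degree $r$ and has the same dimension. Moreover $\Cp$ is Cohen--Macaulay of degree $\mu$, so it is reduced exactly when it consists of $\mu$ lines. This proves (ii).

The dimension of a cone is upper semi-continuous. Where it is minimal, the projectivized cones have constant Hilbert polynomial, so they form a flat projective family, in which reducedness is open. A Cohen--Macaulay cone of positive dimension is reduced as soon as its projectivization is. This proves (iii).
\end{proof}

\begin{prop}\label{p:dim}
For every $\rho$ there is a pair $(1,B)$ with $\dim\cC\leqslant d$.
\end{prop}

\begin{proof}
Choose a line $\ell^\circ$ whose $G_F$-orbit has at least three elements. Let $a_\sigma\in V$ be supported on the factor $\sigma$ and span $W_\sigma^-\cap\gb(\ell^\circ)$ there. Let $m(B)$ be the $\Xi\times\Xi$ matrix whose $(\sigma',\sigma)$ entry is the class of $(Ba_\sigma)_{\sigma'}$ in $W/\gb(\ell^\circ)\simeq E$. For $g\in G$, the matrix $m(g)$ has at most one non-zero entry in each row and each column. Any given entry is non-zero for some $g$, because a non-zero element of $W$ preserves at most two lines.

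We claim that every minor of $m(B)$ is a non-zero polynomial in $B$ (compare the combinatorial lemma in \cite{Ar}). Choose $g$ such that the relevant submatrix of $m(g)$ has $k\geqslant1$ non-zero entries. The coefficient of $Y^k$ in the minor of $m(Yg+B)$ is then a non-zero multiple of a smaller minor of $m(B)$. The claim follows by induction.

Fix $B$ for which all the minors are non-zero. If $\ell_v=\ell^\circ$ for all $v$ in a set $J\subset\cP$, then the map
\[(\zeta_v)_v:\cE_\ell\to\bigoplus_{v\in\cP}W/\gb(\ell_v)\]
has rank at least $\#J$, as one sees from the principal minor indexed by $\bigcup_{v\in J}\Xi_v$. Take a component of $\widetilde\cC$, and let $k$ be the dimension of the closure of its image in $(\PP^1)^r$. This closure surjects onto $(\PP^1)^J$ for some $J$ with $\#J=k$. So the rank is at least $k$ at one of its points, hence at its generic point. The component therefore has dimension at most $k+(d-k)=d$.
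\end{proof}

\subsection{The anti-cyclotomic \texorpdfstring{$\mathscr L$}{L}-invariant}\label{ss:Linv}
Consider the CM case. Separating diagonal and anti-diagonal matrices gives
\[\rH^1(F,W)=\rH^1(F,\epsilon_K)\oplus\rH^1(K,\varphi^{-1}),\]
where $\epsilon_K$ is the character of $K/F$ and the second projection is the lower left entry. Both summands have dimension at least $d$ by the Euler characteristic formula. For an unramified character $\chi$ of finite order, the image of $\rH^1(\Gamma_v,\chi)$ in $\Hom(\I_v,E)$ has dimension $d_v$.

By finiteness of the class number, restriction is an isomorphism
\begin{equation}\label{e:anti}
\rH^1(F,\epsilon_K)=\Hom(\Gamma_K,E)^{\tau=-1}\xrightarrow{\ \sim\ }\bigoplus_{v\mid p}\Hom(\cO_{F_v}^\times,E).
\end{equation}
Let $\vartheta$ be the element which restricts to $\sum_{\sigma\in\Xi_v}\log_\sigma$ for every $v$.

The \emph{$\Sigma$-Leopoldt condition} is the injectivity of $\rH^1(K,\varphi^{-1})\to\bigoplus_{v\mid p}\Hom(\I_v,E)$ (see \cite[\S2.1]{BH}). Assume that it holds. Then for $w\in\cP$ there is a unique $\eta_w\in\rH^1(K,\varphi^{-1})$ which equals $\vartheta$ on $\I_w$ and vanishes on $\I_v$ for $v\ne w$.

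\begin{defn}
The anti-cyclotomic $\mathscr L$-invariant is
$\cLm(\varphi)=\det\big((\eta_w-\delta_{vw}\vartheta)(\Frob_v)\big)_{v,w\in\cP}$.
\end{defn}

For $F=\Q$ this is the invariant of \cite{BD}.

Let $B_K\in\Q[G]$ be the idempotent of $\Gal(H/\widetilde K)$. If $\varphi$ is non-trivial on $\Gamma_{\widetilde K}$, then $B_K$ acts on every factor of $V$ as the projection to $Eh$.

\begin{prop}\label{p:nonzero}
Under {\rm(S)} the $\Sigma$-Leopoldt condition holds. If moreover $\varphi$ is non-trivial on $\Gamma_{\widetilde K}$, then $\cLm(\varphi)\neq0$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:cft}, the condition says that an anti-diagonal $\xi\in\cH_A$ is determined by the lower left entries of the $\xi_\sigma$. This is an open condition. It holds for $A=1$, since $\rho(\tau_\sigma)$ is anti-diagonal, so that
\begin{equation}\label{e:plane}
W_\sigma^-=Eh\oplus E\begin{pmatrix}0&z_\sigma^0\\1&0\end{pmatrix}
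\end{equation}
for a root of unity $z_\sigma^0$.

The class $\vartheta$ corresponds to $\xi^0=(h)_\sigma$. The class $\eta_w$ corresponds to the anti-diagonal element $\xi^w$ whose lower left entries are $1$ on $\Xi_w$ and $0$ elsewhere. Up to a non-zero constant, $\cLm(\varphi)$ is the determinant of the matrix $\big(\zeta_v(\xi^w)_{21}-\delta_{vw}\zeta_v(\xi^0)_{11}\big)_{v,w}$. This is a regular function of $(A,B)$ near $(1,B_K)$, where it takes the value $\prod_{v\in\cP}(-d_v)\neq0$.
\end{proof}

\begin{prop}\label{p:zero}
Let $K$ be a non-Galois quartic CM field, and let $\varphi$ be the quadratic character of $\widetilde K/K$. Suppose that $p$ is inert in $F$ and that $v=(p)$ splits in $K$. Then $r=1$, the $\Sigma$-Leopoldt condition holds, and $\cLm(\varphi)=0$.
\end{prop}

\begin{proof}
The quadratic subextensions of $\widetilde K/F$ are $K$, its conjugate $K'$, and a real field $F'$ which is biquadratic over $\Q$. As $v$ is stable under $\Gal(F/\Q)$, it also splits in $K'$. Hence $r=1$. Leopoldt's Conjecture holds for the abelian field $F'$ by Brumer's theorem, so
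\[\rH^1(K,\varphi)=\rH^1(F,\epsilon_{K'})\oplus\rH^1(F,\epsilon_{F'})=\rH^1(F,\epsilon_{K'}).\]
The $\Sigma$-Leopoldt condition now follows from \eqref{e:anti} for $K'$.

Let $\phi$ be a Frobenius element in the decomposition group of $\Gamma_\Q$ containing $\Gamma_v$. It exchanges $K$ and $K'$, so $\vartheta'(g)=\vartheta(\phi^{-1}g\phi)$ defines a class in $\rH^1(F,\epsilon_{K'})$. The restriction of $\vartheta$ to $\Gamma_v$ is a linear combination of $\log_p\circ\,\mathrm N_{F_v/\Q_p}$ and $\ord_p$, and both are invariant under $\phi$. Thus $\vartheta'=\vartheta$ on the whole of $\Gamma_v$. It follows that $\eta_v=\vartheta'$ and that $\cLm(\varphi)=0$.
\end{proof}

\section{Galois deformations}

\subsection{The Hecke algebra}
Fix an integer $N\geqslant4$ prime to $p$ and divisible by the tame level of $f$. We use the cuspidal eigenvariety of tame level $N$ of Andreatta, Iovita and Pilloni \cite[\S\S4--5]{AIP}; see also \cite[\S1]{BDS}. Let $M$ be the completed stalk at $f$ of the sheaf of finite slope families of cusp forms. Then $\cT\subset\End_\La(M)$ is generated over $\La$ by the Hecke operators away from $Np$ and the $U_v$, and $\Tp$ is its image in $\End(M\otimes_\La\Lp)$. We need the following standard facts.

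\begin{itemize}[wide]
\item[(M1)] $M$ is finite free over $\La$, and $M/\gm_\La M$ is the generalized eigenspace of $f$ in the overconvergent cusp forms of weight one \cite{AIP}. The rings $\cT$ and $\Tp$ are reduced, by classicality \cite{Bi} and semi-simplicity on ordinary forms in large weights.
\item[(M2)] There is a deformation $\rho_\cT:\Gamma_F\to\GL_2(\cT)$ of $\rho$, unramified outside $Np$, whose Frobenius polynomials are the Hecke polynomials. There are characters $\chi_v,\chi_v':\Gamma_v\to\cT^\times$ with product $\det\rho_\cT$, such that $\chi_v$ sends a suitable uniformizer to $U_v$. At every generic point of $\Spec\cT$, the group $\Gamma_v$ acts on some line by $\chi_v'$ (see \cite{Wi,Hi}).
\item[(M3)] The character $\det\rho_\cT/\det\rho$ factors through the cyclotomic $\Z_p$-extension. The ring $\La$ is the universal deformation ring of this character together with the restrictions of the $\chi_v$ to $\cO_{F_v}^\times$. The cyclotomic variable is $X$, and $\Lp$ is the quotient of $\La$ on which all the $\chi_v$ are unramified.
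\end{itemize}

By (M1), $M/\gm_\La M$ contains the $2^r$-dimensional space $\Omega$ of classical forms obtained from the newform by stabilizing at the regular primes and applying the degeneracy maps at the primes in $\cP$. The operators away from $Np$, and the $U_v$ for $v\notin\cP$, act on $\Omega$ by scalars. For the remaining $U_v$, the space $\Omega$ is a tensor product of Jordan blocks of size two. Thus
\begin{equation}\label{e:old}
(U_v-\alpha_v)^2\,\Omega=0\quad(v\in\cP),\qquad\prod_{v\in\cP}(U_v-\alpha_v)\,\Omega\neq0.
\end{equation}

\subsection{A determinantal deformation ring}
Let $(\cR^{\rm u},\rho^{\rm u})$ be universal among the deformations of $\rho$ which are unramified outside $Np$ and whose determinant varies only in the cyclotomic direction. Put $\cS=\cR^{\rm u}\widehat\otimes_{E[[X]]}\La$. If $\dim\cE_\ell=d$ for the arithmetic pair and one flag $\ell$, then $\dim\rH^1(F,W)=2d$. In that case the obstruction group vanishes by the Euler characteristic formula, and $\cS$ is a power series ring in $2d$ variables over $\La$.

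Let $\gamma_{v,0}\in\Gamma_v$ lift the uniformizer in (M2). Choose $\gamma_{v,1},\dots,\gamma_{v,d_v}\in\I_v$ so that evaluation at these elements is injective on the image of $\rH^1(\Gamma_v,\chi)$ in $\Hom(\I_v,E)$, for each of the three characters $\chi$ in $W_{|\Gamma_v}$. This only requires avoiding the zeros of three non-zero polynomials on a $\Z_p$-lattice. Introduce variables $u_v$ for $v\in\cP$ and put
\[Z_{v,j}=\rho^{\rm u}(\gamma_{v,j})-\chi'_v(\gamma_{v,j})\quad(v\mid p,\ j\geqslant1),\qquad Z_{v,0}=\rho^{\rm u}(\gamma_{v,0})-\alpha_v-u_v\quad(v\in\cP).\]
For $v\in\cP$, stack $Z_{v,0},\dots,Z_{v,d_v}$ into a $(2d_v+2)\times2$ matrix $Z_v$. For $v\notin\cP$, let $\be_v\in\cS^2$ generate the eigenline of $\rho^{\rm u}(\gamma_{v,0})$ which lifts $\ell_v$.

\begin{defn}
Let $\cR$ be the quotient of $\cS[[u_v:v\in\cP]]$ by the $2\times2$ minors of $Z_v$ for $v\in\cP$, and by the entries of $Z_{v,j}\be_v$ for $v\notin\cP$ and $j\geqslant1$.
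\end{defn}

The representation $\rho_\cT$ and the assignment $u_v\mapsto\chi_v'(\gamma_{v,0})-\alpha_v$ define a surjection $\cR\to\cT$. Indeed $\cT$ is reduced, so the relations can be checked at its generic points, where they follow from (M2).

Let $\eta_{\rm cyc}$ be the cyclotomic homomorphism restricting to $\sum_{\sigma\in\Xi_v}\log_\sigma$ on each $\I_v$. We write a tangent vector of $\cS[[u_v]]$ as $(x,(\theta_v),t)$. Here $\rho$ is multiplied by $1+\epsilon(x+t\eta_{\rm cyc})$, with $x\in\rH^1(F,W)$, and the residual character of $\chi_v'$ by $1+\epsilon(\theta_v+t\eta_{\rm cyc})$. We have $\theta_v=\sum t_\sigma\log_\sigma+\nu_v\ord_p$, the last term being omitted for $v\notin\cP$. Up to a non-zero scalar, the linear term of $Z_{v,j}$ is $(x-\theta_v)(\gamma_{v,j})$, and that of $X$ is $t$. The linearized equations of $\Lp$ are $t_\sigma=t$ for all $\sigma$.

\begin{lemma}\label{l:gr}
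Suppose that the arithmetic pair lies in $\cU$. If $\dim\cR=d+1$, then $\cR$ is Cohen--Macaulay. If $\dim\cC\leqslant d$, then $\gr\cR=\cO(\cC)[t]$. If the pair is good, then $\gr(\cR\otimes_\La\Lp)=\cO(\Cp)$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{l:cm}, present $\cR$ as a quotient of a completed polynomial ring over $\mathbb D$, by equating the generic matrices of rank at most one with the $Z_v$ and imposing the relations at the regular primes. The dimension of that ring exceeds the number of equations by $d+1$, which gives the first claim. By Proposition~\ref{p:cft}, the linear terms of the equations define $\cC\times\mathbb A^1$, since row operations do not change an ideal of minors. Adding the $d$ equations of $\Lp$ gives $\Cp$. Under the respective hypotheses these linear terms form a regular sequence, so they generate the ideal of initial forms.
\end{proof}

\subsection{Construction of eigenvectors}
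For a flag $\ell$, let $\mathfrak t_\ell$ be the subspace of the tangent space of $\cS$ on which the linear terms of the $Z_{v,j}$ kill $\ell_v$, for all $v\mid p$ and $j\geqslant1$. It is defined by $2d$ linear equations, and $\mathfrak t_\ell\simeq\cE_\ell\oplus E$ by Proposition~\ref{p:cft}(ii).

Suppose that $\dim\cE_\ell=d$. Choose $y_0,\dots,y_d\in\gm_\cS$ which restrict to coordinates on $\mathfrak t_\ell$ and form a system of parameters of $\cT$. General linear combinations of generators of $\gm_\cS$ will do, since $\cT$ is finite over $\La\subset\cS$. Put $\La'=E[[y_0,\dots,y_d]]$. The module $M^\vee=\Hom_\La(M,\La)$ has depth $d+1$, so it is finite free over $\La'$.

\begin{prop}\label{p:key}
Let $\pi:\cR\to\cO$ be a local homomorphism to a local $E$-algebra which is finite over $\La'$. Suppose that for each $v\in\cP$ the matrix $\pi(Z_v)$ kills a vector $\be_v\in\cO^2$ lifting a generator of $\ell_v$. Let $\gp$ be the kernel of $\pi\otimes1:\cR\otimes_{\La'}\cO\to\cO$. Then there is $\Delta\in\cR\otimes_{\La'}\cO$ with $\Delta\gp=0$ which acts non-trivially on $M^\vee\otimes_{\La'}\cO/\gm_\cO$.

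Consequently $M^\vee\otimes_{\La'}\cO$ has a free $\cO$-submodule of rank one on which $\cR$ acts through $\pi$. In particular $\pi$ factors through $\cT$.
\end{prop}

\begin{proof}
For $v\in\cP$ complete $\be_v$ to a basis of $\cO^2$ and write the blocks $Z_{v,j}$ in this basis. Let $P_v$ and $Q_v$ be the two columns of the resulting stacked matrix. Then $P_v$ vanishes under $\pi\otimes1$, and $P_v\wedge Q_v=0$ over $\cR\otimes_{\La'}\cO$.

By the choice of the $y_i$, the ring $\cS\otimes_{\La'}\cO$ is the power series ring over $\cO$ on the $2d$ entries of the vectors $Z_{w,j}\be_w$, for $w\mid p$ and $j\geqslant1$. These entries vanish under $\pi\otimes1$, so they generate its kernel on $\cS\otimes_{\La'}\cO$. The first entry of $P_v$ is congruent to $\pi(u_v)-u_v$ modulo this kernel. Hence $\gp$ is generated by the entries of the $P_v$ for $v\in\cP$.

The second entry $c_v$ of $P_v$ is the lower left entry of $\rho^{\rm u}(\gamma_{v,0})$. It lies in $\cS\otimes_{\La'}\cO$ and vanishes under $\pi\otimes1$. So there are row vectors $\lambda_{v,w,j}$ over that ring such that
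\begin{equation}\label{e:rel}
c_v-\sum_{w\mid p}\sum_{j\geqslant1}\lambda_{v,w,j}Z_{w,j}\be_w=0.
\end{equation}
In $\cR\otimes_{\La'}\cO$ the terms with $w\notin\cP$ vanish, and \eqref{e:rel} reads $\sum_{w\in\cP}k_{vw}(P_w)=0$. Here $k_{vw}$ is a linear form whose restriction to the block $j=0$ is $\delta_{vw}$ times the second coordinate. Put
\[\Delta=\det\big(k_{vw}(Q_w)\big)_{v,w\in\cP}.\]

Let $a$ and $b$ be entries of $P_w$ and $Q_w$ in the same row, so that $aQ_w=bP_w$. Then $a\Delta$ is $b$ times the determinant obtained by replacing column $w$ with
\[\big(k_{vw}(P_w)\big)_v=-\sum_{w'\neq w}\big(k_{vw'}(P_{w'})\big)_v.\]
The contribution of each $w'$ is an alternating bilinear function of $(P_{w'},Q_{w'})$, hence zero. Thus $\Delta\gp=0$.

Modulo $\gm_\cS$ and $\gm_\cO$ one has $Z_{v,0}=-u_v$ and $Z_{v,j}=0$ for $j\geqslant1$, so $\Delta\equiv\prod_{v\in\cP}(-u_v)$. The ideal $\gm_\cS$ kills $\Omega$, because $\cR^{\rm u}$ is topologically generated by Frobenius traces. Hence the dual of $\Omega$ is a quotient of $M^\vee/(y_0,\dots,y_d)=M^\vee\otimes_{\La'}\cO/\gm_\cO$. On $\Omega$ the element $-u_v$ acts as $\alpha_v-\alpha_v^2U_v^{-1}=U_v-\alpha_v$. So $\Delta$ acts non-trivially by \eqref{e:old}.

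Finally, take $m\in M^\vee\otimes_{\La'}\cO$ with $\Delta m\not\equiv0$ modulo $\gm_\cO$. Then $\Delta m$ spans a free $\cO$-module killed by $\gp$.
\end{proof}

\begin{cor}\label{c:RT}
If the arithmetic pair lies in $\cU$, for instance if {\rm(S)} holds, then $\cR=\cT$ and this ring is free over $\La$.
\end{cor}

\begin{proof}
Let $I=\ker(\cR\to\cT)$. Let $\mathscr X\subset(\PP^1)^r_\cR$ be the closed subscheme of lines killed by the $Z_v$. It is proper and surjective over $\Spec\cR$. Applying Proposition~\ref{p:key} to the Artinian quotients of the local rings of $\mathscr X$ at closed points gives $I\cO_{\mathscr X}=0$. So $I$ is nilpotent, $\dim\cR=d+1$, and $\cR$ is Cohen--Macaulay by Lemma~\ref{l:gr}.

Let $\gq$ be a minimal prime of $\cR$. Then $\cR/\gq$ is a component of $\cT$, so it contains $\La$. In it $\tr Z_{v,1}=(\chi_v-\chi_v')(\gamma_{v,1})$, a non-zero element of $\La$. Over $\cR_\gq$ each $Z_v$ therefore has a unit entry and vanishing minors, so its kernel is a direct summand of rank one. Thus $\Spec\cR_\gq$ lifts to $\mathscr X$, and $I\cR_\gq=0$. As $\cR$ has no embedded primes, $I=0$. Being Cohen--Macaulay of dimension $d+1$ and finite over $\La$, the ring $\cT$ is free over $\La$.
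\end{proof}

Theorem~\ref{thmC}(i) follows from Corollary~\ref{c:RT}, Proposition~\ref{p:dim} and Lemmas~\ref{l:cm} and~\ref{l:gr}.

\section{Components containing \texorpdfstring{$f$}{f}}

\subsection{Components with CM by \texorpdfstring{$K$}{K}}\label{ss:theta}
Consider the CM case. By \eqref{e:anti} there is a unique character $\Psi:\Gamma_K\to1+\gm_\La$ which agrees with $\chi'_v$ on every $\I_v$ and satisfies $\Psi\Psi^\tau=\det\rho_\cT/\det\rho$. The representation $\Ind_K^F(\psi\Psi)$ is that of the $\La$-adic theta series attached to $(\psi,\Sigma)$. It defines homomorphisms $\cT\to\La$ and $\pi_\psi:\Tp\to\Lp$.

The same construction applies to each of the $2^r$ CM types which agree with $\Sigma$ outside $\cP$. The resulting characters $\Psi$ differ on inertia, even in parallel weight. As $\psi\neq\psi^\tau$, we obtain $2^r$ distinct components of $\Spec\cT$ and $2^r$ distinct families.

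There are no other components or families with CM by $K$. Indeed, the representation of such a component is induced from a lift of $\psi$. On $\Gamma_v$ this lift equals $\chi_v'$ or $\chi_v$, and it equals $\chi_v'$ for $v\notin\cP$. These choices determine it on all inertia groups above $p$, and hence determine it.

\subsection{Families of parallel weight}

\begin{thm}\label{t:good}
If the arithmetic pair is good, then assertions {\rm(i)--(iii)} of Theorem~\ref{thmB} hold.
\end{thm}

\begin{proof}
By Corollary~\ref{c:RT} and Lemma~\ref{l:gr}, the graded ring of $\cT\otimes_\La\Lp$ is the reduced ring $\mathcal G=\cO(\Cp)$. So $\cT\otimes_\La\Lp$ is reduced. The kernel of its surjection to $\Tp$ is nilpotent, as $M$ is a faithful $\cT$-module. Hence $\Tp=\cT\otimes_\La\Lp$.

The initial form of $X$ is a non-zero divisor in $\mathcal G$, and $\dim\mathcal G/(X)=\mu$. Thus $\cT$ has rank $\mu$ over $\La$. The blow-up of $\Tp$ at its maximal ideal $\gm$ is $\Tp[\gm/X]$. It is finite flat over $\Lp$, and its special fiber $\mathrm{Proj}\,\mathcal G$ consists of $\mu$ reduced points. By Hensel's lemma it equals $(\Lp)^\mu$. The inclusion $\Tp\subset(\Lp)^\mu$ induces the map $\mathcal G\hookrightarrow E[X]^\mu$ given by restriction to the $\mu$ lines. This proves (i).

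By Lemma~\ref{l:cm}, $\mathcal G$ has Hilbert series $\Pi(z)/(1-z)$. So $\dim\mathcal G_n=\mu$ for $n\geqslant r$, and by completeness $\Tp\supset X^r(\Lp)^\mu$. This proves (ii), and shows that every congruence ideal contains $X^r$.

Conversely, suppose that $\Tp$ contains an element supported on the $i$-th factor and of valuation $n$. Its initial form is a non-zero element of $\mathcal G_n$ supported on the $i$-th line. Choose a non-zero homogeneous $a\in\mathcal G$ supported on that line and of minimal degree. Then $a\notin X\mathcal G$ and $\mathcal G_1a\subset EXa$. So $a$ defines a non-zero element of the socle of $\mathcal G/(X)$, and it has degree $r$ by Lemma~\ref{l:cm}(ii). Hence $n\geqslant r$, which proves (iii).
\end{proof}

\begin{prop}\label{p:good}
In the CM case, condition {\rm(G)} implies that a good pair exists.
\end{prop}

\begin{proof}
Take $B=B_K$ and let $A$ be an invertible element of $\Q[\Gal(H/\widetilde K)]$. On the factor $\sigma$ of $V$, it multiplies the upper right entry by $\varphi_\sigma(A)$ and the lower left entry by the complex conjugate $\overline{\varphi_\sigma(A)}$. By \eqref{e:plane}, $\cH_A=A^{-1}\cH_1$ consists of all $\xi$ of the form
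\[\xi_\sigma=\begin{pmatrix}a_\sigma&z_\sigma c_\sigma\\c_\sigma&-a_\sigma\end{pmatrix},\qquad\text{where } z_\sigma=z_\sigma^0\,\overline{\varphi_\sigma(A)}/\varphi_\sigma(A).\]
This is a sum of non-degenerate planes, so $(A,B_K)\in\cU$. The $z_\sigma$ lie on the complex unit circle. For $\sigma\ne\sigma'$ in $\Xi_v$ with $v\in\cP$, the quotient $z_\sigma/z_{\sigma'}$ is a non-constant rational function of $A$, as one sees from (G) by letting $A$ run through $\Gal(H/\widetilde K)$. We choose $A$ so that none of these quotients equals $1$.

Since $\zeta_v(\xi)=(\sum_{\sigma\in\Xi_v}a_\sigma)h$, the equations of $\Cp$ at different primes share only the variable $t$. For $v\notin\cP$ they say that $\xi_\sigma=th$. For $v\in\cP$ they ask for a line $\ell_v$ which is preserved by $\zeta_v(\xi)$ and on which every $\xi_\sigma$ acts by $t$; then $\nu_v$ is the eigenvalue of $\zeta_v(\xi)$ on it.

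If $\ell_v=E\be_1$ we find $\xi_\sigma=th$ for all $\sigma\in\Xi_v$, and if $\ell_v=E\be_2$ we find $\xi_\sigma=-th$. Otherwise $\ell_v=E(y\be_1+\be_2)$ with $y\neq0$, and the equations are
\[c_\sigma(y^2+z_\sigma)=2ty,\qquad a_\sigma=c_\sigma y-t,\qquad\sum_{\sigma\in\Xi_v}a_\sigma=0.\]
If $t=0$, at most one $c_\sigma$ is non-zero, and the last equation forces it to vanish too. Thus $\Cp\cap\{t=0\}$ is a point. If $t=1$, then $y$ determines the $\xi_\sigma$ and is subject only to
\[\sum_{\sigma\in\Xi_v}\frac{y^2-z_\sigma}{y^2+z_\sigma}=0.\]
Writing $z_\sigma=e^{i\omega_\sigma}$ and $y^2=-e^{i\omega}$, this becomes $\sum_\sigma\cot\frac{\omega-\omega_\sigma}2=0$. There is a root between any two consecutive poles on the circle. The equation has degree $d_v$ in $y^2$, so we get exactly $2d_v$ values of $y$.

For $t=1$ the line $\ell_v$ is determined by $\xi_\sigma$. So there are exactly $2d_v+2$ solutions at $v$, and $\mu$ solutions in all.
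\end{proof}

Under (S) and (G), the arithmetic pair is good by Proposition~\ref{p:good} and Lemma~\ref{l:cm}(iii). Theorem~\ref{thmB} follows from Theorem~\ref{t:good} and \S\ref{ss:theta}.

\subsection{Components without CM}
In this subsection we assume (S), that the irregular primes have degree one, and that $\rho_{|\Gamma_{\widetilde F}}$ is irreducible. The last condition holds for exotic forms and in the CM case with $\varphi^2\ne\mathbf1$. Indeed, if it fails, then $\rho_{|\Gamma_{\widetilde F}}$ is a sum of two distinct characters, since $\rho$ is odd. Then $\rho$ is induced from a totally real quadratic extension, which does not happen in these two cases. We identify $v\in\cP$ with the unique element of $\Xi_v$.

\begin{lemma}\label{l:B0}
There is $B_0\in\Q[G]$ which preserves each plane $W_\sigma^-$ and has on it two non-nilpotent eigenvectors $h_\sigma,h'_\sigma$ with distinct eigenvalues. In the CM case with $\varphi^2\ne\mathbf1$ one can take $h_\sigma=h$.
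\end{lemma}

\begin{proof}
In the CM case with $\varphi^2\ne\mathbf1$ take $B_0=B_K$. In general, $G_F$ acts by rotations on a real form of $W$ on which the trace form is definite. For $g\in\Gal(H/\widetilde F)$ the element $(1-\tau)(g+g^{-1})(1-\tau)$ acts on $W_\sigma^-$ as a real symmetric operator. This operator is scalar only if the rotation $g_\sigma^{-1}gg_\sigma$ is trivial or has the same axis as $\tau_\sigma$. That cannot hold for all $g$, since $\rho_{|\Gamma_{\widetilde F}}$ is irreducible. A general rational combination of these elements is therefore non-scalar on every $W_\sigma^-$. Its eigenvectors are real, hence not nilpotent.
\end{proof}

Consider the pair $b_0=(1,B_0)$. The bundle $\cE$ is then the sum of the line bundles $W_\sigma^-\cap\gb(\ell_v)$; let $x_\sigma$ be local fiber coordinates on them. For $v\in\cP$, this line bundle has degree $-2$ on $\PP^1$, while $W/\gb(\ell_v)$ has degree $2$. So the equations of $\widetilde\cC$ are
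\begin{equation}\label{e:split}
x_v\,q_v(\ell_v)=0\qquad(v\in\cP)
\end{equation}
for binary quartics $q_v$. The quartic $q_v$ vanishes exactly when $W_v^-\cap\gb(\ell_v)$ is an eigenline of $B_0$. Its roots are thus the four distinct eigenlines of $h_v$ and $h_v'$, and they are simple.

Consequently $\cC$ is the product of a linear space and of $r$ cones, each a union of four lines on which $t_v$ is non-zero. Each of these cones is Cohen--Macaulay of degree $4$, by the proof of Lemma~\ref{l:cm}, so $\cC$ is reduced of dimension $d$. If $r=d$, then $b_0$ is good. By Lemma~\ref{l:cm}(iii), both statements pass to the arithmetic pair. Together with Theorem~\ref{t:good}, this proves Theorem~\ref{thmC}(iii).

\begin{prop}\label{p:merge}
Suppose that $d\geqslant2$ and $r\geqslant1$. For the arithmetic pair, $\cC$ is irreducible if $f$ is exotic. It has at most $2^r+1$ irreducible components in the CM case with $\varphi^2\neq\mathbf1$.
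\end{prop}

\begin{proof}
Let $b_1$ be the arithmetic pair, and let $\mathscr Y$ be the scheme $\widetilde\cC$ over $E[[Y]]$ attached to $b_0+Y^nb_1$. Choose $n\geqslant1$ so that the components of its generic fiber are geometrically irreducible. Both $b_1$ and $b_0+Y^nb_1$ are generic over $\Qb$, so it suffices to count the components of $\mathscr Y$ which dominate $\Spec E[[Y]]$. If $r=d$ one of them is the zero section of $\cE$. We discard it, since it maps to the vertex of $\cC$.

By \eqref{e:split}, the special fiber is reduced of pure dimension $d$. Its components $C(J,\ell)$ are indexed by a subset $J\subset\cP$ and a root $\ell_v$ of $q_v$ for each $v\in J$. On $C(J,\ell)$ these lines are fixed, and $x_v=0$ for $v\in\cP\smallsetminus J$. The scheme $\mathscr Y$ is smooth over $E[[Y]]$ at the generic point of $C(J,\ell)$. Hence $C(J,\ell)$ lies on a unique component of $\mathscr Y$, and that component is dominant.

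Conversely, a dominant component is stable under scaling in $\cE$. It thus meets the zero section over the generic point, and by properness it meets the special fiber. Its fibers have dimension at least $d$, so it contains some $C(J,\ell)$. Say that two indices $(J,\ell)$ are \emph{linked} if they belong to the same component of $\mathscr Y$. We must bound the number of classes.

Let $v\in J$, and take a sufficiently general $\Qb$-point $(\ell,\xi)$ of $C(J,\ell)\cap C(J\smallsetminus\{v\},\ell)$. At this point, the equation indexed by $w\neq v$ can be solved for $\ell_w$ if $w\in J$, and for $x_w$ if $w\notin J$. The completed local ring of $\mathscr Y$ is therefore
\[E[[Y,x_v,q_v,z_1,\dots,z_{d-1}]]/(x_vq_v+Y^n\Phi),\]
where $\Phi(0)$ is the derivative of the $v$-th equation in the direction $b_1$. If $\Phi(0)\ne0$, this ring is a domain, and the two indices are linked.

Now $\Phi(0)$ is a linear form in $b_1$ with algebraic coefficients. As $b_1$ is generic, it vanishes only if the form is zero. The value of the form in the direction $(0,g)$, for $g\in G$, is the class of $(g\xi)_v$ in $W/\gb(\ell_v)$. As $g$ varies, $(g\xi)_v$ runs through all $G_F$-conjugates of all the $\xi_\sigma$. So the two indices are linked unless every $\xi_\sigma$ preserves every line in the $G_F$-orbit of $\ell_v$. Note that $\xi_\sigma\neq0$ when $\sigma\in J\smallsetminus\{v\}$ and when $\sigma$ lies above a regular prime.

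In the CM case call $E\be_1$ and $E\be_2$ \emph{special} lines; in the exotic case no line is special. Call $(J,\ell)$ special if all the lines $\ell_v$, $v\in J$, are special. The orbit of a non-special line has at least three elements, so no non-zero element of $W$ preserves all of them. If $w\in J\smallsetminus\{v\}$ and $\ell_w$ is not special, then $\xi_w$ preserves no special line, since in the CM case it is a multiple of $h'_w$. We obtain the following rule:
\begin{quote}
a non-special index $(J,\ell)$ is linked to $(J\smallsetminus\{v\},\ell)$ for every $v\in J$, except possibly when $r=d$ and $J=\{v\}$.
\end{quote}

By this rule, every non-special index is linked to a non-special index with $\#J=1$. These are all linked to each other: through $J=\varnothing$ if $r<d$, and through indices with $\#J=2$ if $r=d\geqslant2$. A special index with $J\neq\cP$ is linked to a non-special one by adjoining a non-special line, unless $r=d$ and $J=\varnothing$, which is the discarded zero section. There remain the special indices with $J=\cP$. Their number is $2^r$ in the CM case and $0$ in the exotic case.
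\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(ii)]
The ring $\cT$ is reduced and equidimensional, and its tangent cone $\cC\times\mathbb A^1$ is reduced. This cone is covered by the tangent cones of the components of $\Spec\cT$. The multiplicity of a component of $\Spec\cT$ is the sum of the degrees of those components of $\cC\times\mathbb A^1$ which lie in its tangent cone. These multiplicities add up to that of $\cT$, which is $\deg\cC=4^r$. So no component of $\cC$ is counted twice, and $\Spec\cT$ has at most as many components as $\cC$.

By Proposition~\ref{p:merge}, this settles the exotic case. In the CM case, the $2^r$ components of \S\ref{ss:theta} have multiplicity one. Since $2^r<4^r$ there is another component, and by Proposition~\ref{p:merge} there is only one.
\end{proof}

\section{The CM congruence ideal and trivial zeros}

\subsection{The congruence ideal of the theta family}

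\begin{proof}[Proof of Theorem~\ref{thmA}(i)]
Let $\ell$ be the flag with $\ell_v=E\be_1$ for all $v$. An element of $\mathfrak t_\ell$ which maps to zero in the tangent space of $\La$ is a class $x\in\rH^1(F,W)$ whose first column vanishes on every $\I_v$. It is zero by \eqref{e:anti} and the $\Sigma$-Leopoldt condition. So $\dim\cE_\ell=d$, and we may take $\La'=\La$.

Apply Proposition~\ref{p:key} to $\pi_\psi:\cR\to\Lp$, using at every $v\in\cP$ a basis which lifts $(\be_1,\be_2)$ and in which $\Gamma_K$ acts diagonally. The image of $\Delta$ in $\Tp$ lies in $\Ann(\ker\pi_\psi)$ and is not divisible by $X$. As $\Tp$ is reduced, $\pi_\psi$ maps $\Ann(\ker\pi_\psi)$ injectively to $\Lp$. This annihilator is thus free of rank one over $\Lp$, and $\Delta$ generates it. So $C^0_\psi=(\pi_\psi(\Delta))\neq0$.

It remains to compute $\pi_\psi(\Delta)$ modulo $X^{r+1}$. For $a\in\Hom(\Gamma_w,E)$ let $[a]_w$ be the column vector whose $j$-th block has entries $0$ and $\psi(\gamma_{w,j})a(\gamma_{w,j})$. In parallel weight one has $\Psi/\Psi^\tau\equiv1+cX\vartheta\pmod{X^2}$ for some $c\in E^\times$. Hence
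\[\pi_\psi(Q_w)\equiv-cX[\vartheta]_w\pmod{X^2}.\]
Let $\bar k_{vw}$ be the reduction of $k_{vw}$ modulo the maximal ideal. For $v\in\cP$ consider the linear form $(a_w)_w\mapsto\sum_w\bar k_{vw}([a_w]_w)$ on $\bigoplus_{w\in\cP}\Hom(\Gamma_w,E)$. If all the $a_w$ are unramified, its value is $\alpha_va_v(\Frob_v)$. It vanishes on the restrictions of each class $\eta_w$. To see this, differentiate \eqref{e:rel} along the anti-diagonal class with lower left entry $\eta_w$, and recall that $\eta_w$ vanishes on the inertia groups $\I_{v'}$ for $v'\notin\cP$. Subtracting, we find
\[\bar k_{vw}([\vartheta]_w)=-\alpha_v\,(\eta_w-\delta_{vw}\vartheta)(\Frob_v).\]
Therefore
\[\pi_\psi(\Delta)\equiv c^r\Big(\prod_{v\in\cP}\alpha_v\Big)\cLm(\varphi)\,X^r\pmod{X^{r+1}}.\qedhere\]
\end{proof}

\subsection{The Katz \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}
We use the following result, stated in \cite[\S1.3]{BH}.

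\begin{thm}[Betina--Hsieh]\label{t:BH}
Assume {\rm(BH)}, Leopoldt's Conjecture for $F$, and the $\Sigma$-Leopoldt condition. Then $\ord_{s=0}L_p^-(\varphi,s)\geqslant r$, and the coefficient of $s^r$ is a non-zero multiple of $\cLm(\varphi)$.
\end{thm}

The $\mathscr L$-invariant of \cite{BH} is defined on the $r$-dimensional space of $p$-units in $\rH^1(K,\varphi^{-1}(1))$ which are locally trivial at $\Sigma$. It is the ratio of the determinants of the local pairings with $\vartheta$ and with the valuations, taken at the irregular primes in $\overline\Sigma$. Pairing this space with the classes $\eta_w^\tau\in\rH^1(K,\varphi)$ and applying global reciprocity shows that it equals $\cLm(\varphi)$ up to a non-zero factor.

\begin{proof}[Proof of Theorem~\ref{thmA}(ii) and (iii)]
Leopoldt's Conjecture is a well-known consequence of (S). So (ii) follows from Proposition~\ref{p:nonzero}, part (i) and Theorem~\ref{t:BH}.

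For (iii), put $a=(13+\sqrt5)/2$. It is totally positive of norm $41$, so $K$ is a non-Galois quartic CM field with $\widetilde K=K(\sqrt{41})$. If $p$ is inert in $F$, then $-a$ is a square in $\mathbb F_{p^2}$ exactly when its norm $41$ is a square modulo $p$. So Proposition~\ref{p:zero} applies, and part (i) gives $C^0_\psi\subset(X^2)$. Since $-a\equiv\big(\frac{1-\sqrt5}2\big)^2\pmod4$, the only finite prime ramified in $K/F$ is $(a)$. This prime is unramified in the conjugate field $K'$, so $\varphi$ is unramified above it. Hence (BH) holds for almost all $p$. Leopoldt's Conjecture is trivial for $F$, and Theorem~\ref{t:BH} applies.
\end{proof}

\subsection{An unconditional example with two irregular primes}\label{ss:example}
Take $H=FK_0K_0'$ as at the end of the introduction. Then $V$ is a sum of six distinct non-trivial quadratic characters of $G$, of which four are odd. The element $L(\varepsilon)$ acts on each of the two even characters by the logarithm of a non-torsion unit. So $\cH_A=\cH_1$, and the arithmetic pair lies in $\cU$. The element $B=-L(\varpi)$ acts on the odd characters by four numbers which are linearly independent over $\Q$, because $\log_p$ is injective on $U/p^\Q$.

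Write $\xi_i=a_ih+a_i'h'$ for $i=1,2$, where $h'\in W^-_\sigma$ is anti-diagonal and $h'^2=1$. Then $B$ acts on $(a_1,a_2)$ by a matrix $\left(\begin{smallmatrix}b&c\\c&b\end{smallmatrix}\right)$ and on $(a'_1,a'_2)$ by a matrix $\left(\begin{smallmatrix}b'&c'\\c'&b'\end{smallmatrix}\right)$, with $b,c,b',c'$ linearly independent over $\Q$. Put $\delta=b-b'$. The points of $\Cp$ are given by $a_i^2+a_i'^2=t^2$ and $\xi_i\wedge(B\xi)_i=0$. The latter equations read
\[\delta a_1a_1'+ca_2a_1'-c'a_1a_2'=0,\qquad \delta a_2a_2'+ca_1a_2'-c'a_2a_1'=0.\]

For $t=0$ they become $\delta a_i^2+(c\pm c')a_1a_2=0$ for $i=1,2$, which forces $\xi=0$. For $t=1$ write $(a_i,a_i')=(\cos\omega_i,\sin\omega_i)$ for a point of the algebraic circle group, and put $\omega_\pm=\omega_1\pm\omega_2$. The sum and difference of the two equations are
\[\sin\omega_+\cdot(\delta\cos\omega_-+c-c')=0,\qquad\sin\omega_-\cdot(\delta\cos\omega_++c+c')=0.\]
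As $\delta\neq0$ and $\delta\pm c\pm c'\neq0$, there are eight solutions $(\omega_+,\omega_-)$, hence sixteen solutions $(\omega_1,\omega_2)$. So the arithmetic pair is good, and Theorem~\ref{t:good} applies without (S). The only CM fields from which $\rho$ is induced are $FK_0$ and $FK_0'$. By \S\ref{ss:theta} each accounts for four of the sixteen families, so the other eight have no CM.

\end{document}
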